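# Permanent fast Thouless pumping of solitons at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions were recently observed to speed up the Thouless pumping of matter-wave solitons. The quantization was approximate, was followed over one cycle, and was lost at strong interactions. Here we prove that the same three-site lattice, with a reshaped modulation, supports fast pumping that is exactly quantized over an unlimited number of cycles. For an open set of symmetric waveforms, frequencies, interactions and initial states, the wave packet sheds its excess atoms and converges to a radiationless soliton. Its displacement after $M$ cycles is $3M+O(1/M)$ sites. Such plateaus exist at every interaction strength, and the total fraction of atoms shed can be made as small as desired. With couplings bounded by $J_m$, they reach every frequency $\Omega\le0.65J_m$ for real couplings, and every $\Omega<4J_m/3$ when the tunneling phase is also modulated. Without interactions, a given waveform can sustain such transport only at isolated frequencies.

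---

A Thouless pump moves particles by an integer number of unit cells per cycle, and this integer survives changes of the drive [1,2]. The protection relies on slow modulation and is generically lost at finite frequency [3]. In nonlinear lattices the transported object can be a soliton, which is pumped at moderate interactions and trapped at strong ones [4,5].

Li *et al.* recently observed that interactions allow solitons to be pumped rapidly, even beyond the adiabatic trapping transition at $U/J_m\approx2.1$ [6]. At $\Omega/J_m=0.5$ and $U/J_m=2$, they calculate that about 95% of the population remains in the soliton band after one cycle. At $U/J_m=3$ the soliton is trapped. Other routes to fast pumping use specially matched linear protocols [7–9], or loss and gain [10,11]. Closest to our work, Parker *et al.* found an exact traveling solution of the three-site lattice for step-like couplings at one tuned power [12]. For smooth couplings they computed traveling waves whose radiation tails vanish at special parameters, and their simulations suggest that these waves are stable. To our knowledge, no fast, lossless soliton pump has been shown to stay quantized for all time on an open set of parameters.

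Here we prove that such pumps exist at every interaction strength. The soliton tunes its own atom number to the value at which it stops radiating. One-sided relaxation of this kind is known from the formal theory of embedded solitons [13,14], and from nonlinear quantum walks, where a strict light cone reduces it to a scalar recursion [15]. We show that it persists when all couplings act simultaneously, so that neither a strict light cone nor a closed recursion is available. The proof uses the exponentially weighted norms of Pego and Weinstein [16].

**Aubry-André-Harper model with a general waveform** — We consider the mean-field model of Ref. [6] on an infinite chain, with $\hbar=1$ and $\sum_n|\phi_n|^2=1$:

$$
i\dot\phi_n=J_n\phi_{n+1}+J_{n-1}^*\phi_{n-1}-U|\phi_n|^2\phi_n,\qquad
J_n(t)=\mathcal J\Big(\Omega t-\frac{2\pi n}{3}-\frac{\pi}{3}\Big).\tag{1}
$$

The waveform $\mathcal J$ is an even, integrable, $2\pi$-periodic function, possibly complex. The experiment uses $\mathcal J(\theta)=J_0+\Delta J\cos\theta$. We number the sites in the opposite direction, so its displacement $-3$ becomes $+3$.

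A cycle consists of three steps of duration $\tau=2\pi/(3\Omega)$, and

$$
J_{n+1}(t+\tau)=J_n(t),\qquad J_{-n-1}(-t)=J_n(t).\tag{2}
$$

For $U>0$, the field $\psi=\sqrt U\phi$ obeys Eq. (1) with unit nonlinearity and has power $\|\psi\|^2=U$. Let $\Phi$ be the evolution over one step followed by a shift back by one site, so that $(\Phi^m\psi(0))_n=\psi_{n+m}(m\tau)$. We measure deviations in the norm

$$
\|w\|_a^2=\sum_ne^{2an}|w_n|^2,\qquad a>0,
$$

which discounts radiation left behind the soliton. The state on site 0 is denoted by $e_0$.

We call a waveform *sequential* if it vanishes for $\pi/3<|\theta|\le\pi$. During the first step the lattice then splits into idle sites and dimers $(3l,3l+1)$. Each dimer is driven by the pulse $j(t)=\mathcal J(\Omega t-\pi/3)=j(\tau-t)$. For amplitudes $(x,y)$ of total power $g$, the Bloch variables $\zeta=2x^*y/g$ and $Z=(|x|^2-|y|^2)/g$ obey

$$
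\dot\zeta=-iZ(2j^*+g\zeta),\qquad \dot Z=2\,\mathrm{Im}(j\zeta).\tag{3}
$$

Let $Z(t,g)$ be the solution starting from $Z=1$. The fraction left on the first site is $R(g)=[1+Z(\tau,g)]/2$. Both functions are analytic in $g$, and $g=0$ describes the linear dimer.

We say that the pulse has a *window* $(U_*,U_+)$, with $0<U_*<U_+$, if

- **(W1)** $Z(\tau/2,U_*)=0$ and $\partial_gZ(\tau/2,U_*)\neq0$;
- **(W2)** $0<gR(g)<g-U_*$ for $U_*<g<U_+$;
- **(W3)** $R(g)>0$ for $0\le g\le U_+-U_*$.

Condition (W1) implies (see Methods)

$$
R(g)=\gamma(g-U_*)^2+O(|g-U_*|^3),\qquad\gamma>0.\tag{4}
$$

Hence (W1) and $R(0)>0$ already guarantee that some window exists.

**Permanent quantized Thouless pumping** — For a sequential drive and a single-site initial state, the power on the leading site obeys $g_{m+1}=g_m[1-R(g_m)]$. By (W2), it decreases to $U_*$ from anywhere in the window. Our main result is that this behavior survives every small symmetric change of the drive, including changes that keep all bonds switched on.

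**Theorem 1.** *Let $\mathcal J_0$ be a sequential waveform with window $(U_*,U_+)$. Fix a compact subset $I$ of the window and $a>0$. There is $\varepsilon_0>0$ such that the following holds for every even waveform $\mathcal J$ with*

$$
\varepsilon:=\Omega^{-1}\int_0^{2\pi}|\mathcal J-\mathcal J_0|\,d\theta<\varepsilon_0 .
$$

*(i) There is an exact pumped soliton, $\Phi q=e^{i\mu}q$. It satisfies $q_{-n}=q_n^*$, $|q_n|\le Ce^{-2a|n|}$ and $U_{\mathcal J}:=\|q\|^2=U_*+O(\varepsilon)$.*

*(ii) For every $U\in I$ and every normalized initial state with $\|\phi(0)-e_0\|_a<\varepsilon_0$, there are phases $\theta_m$ such that*

$$
\big\|\Phi^m\psi(0)-e^{i\theta_m}q\big\|_a=O(1/m).\tag{5}
$$

*The population of the soliton mode approaches $U_{\mathcal J}/U$ from above, with an excess of exact order $1/m$.*

Let $\mathcal D_M$ be the center of mass, after $M$ cycles, of the atoms within any fixed distance of site $3M$. Since $|q_{-n}|=|q_n|$, Eq. (5) gives

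$$
\mathcal D_M=3M+O(1/M).\tag{6}
$$

The error decays with the number of cycles. The total fraction of atoms shed over infinite time is $1-U_{\mathcal J}/U$. If $|\mathcal J|\le J_m$, the displacement $\delta\mathcal D$ of the whole cloud, including the shed atoms, satisfies

$$
\limsup_{M\to\infty}\Big|\frac{\delta\mathcal D}{M}-3\Big|\le3(1+2J_m\tau)\Big(1-\frac{U_{\mathcal J}}U\Big).\tag{7}
$$

Equation (1) is invariant under a common rescaling of $\mathcal J$, $U$ and $\Omega$. A small change of $\Omega$ is therefore equivalent to a small change of $\mathcal J$ and $U$. Thus Eq. (6) holds on an open region of the $(U,\Omega)$ plane for one fixed waveform.

The windows can be wide. For a square pulse $j=J_m$, the dimer solution is $Z=\mathrm{cn}(2J_mt,k)$ with $k=g/(4J_m)<1$ [17]. Choose $J_m\tau=K(k_*)$, where $K$ is the complete elliptic integral and $k_*=U_*/(4J_m)$. Two examples, verified in Methods, are:

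| $\Omega/J_m$ | Window of $U/J_m$ | Fraction retained forever, as $\varepsilon\to0$ |
|---|---|---|
| 1.22 | $(2.2,\ 3.6)$ | $2.2J_m/U$ |
| 1.10 | $(2.97,\ 3.6)$ | $2.97J_m/U$ |

In the second example, 99% of the atoms are pumped forever at $U/J_m=3$. The frequency is more than twice the value $0.5J_m$ at which Ref. [6] finds trapping for this interaction.

These plateaus contain smooth, gapped Thouless pumps. Consider

$$
\mathcal J_L(\theta)=J_m\,\frac{\int_{-\pi/3}^{\pi/3}\cos^{2L}[(\theta-\theta')/2]\,d\theta'}{\int_{-\pi}^{\pi}\cos^{2L}(\theta'/2)\,d\theta'} .\tag{8}
$$

This is a strictly positive cosine polynomial bounded by $J_m$, and it is sinusoidal for $L=1$. It converges in $L^1$ to the square waveform, so Theorem 1 applies for all large $L$. For every $L$, both gaps stay open and the Chern numbers are those of the sinusoidal model (see Methods). The Chern numbers play no role in our proof, which rests on the symmetries (2) and on the soliton outrunning its radiation.

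**Fast pumping at arbitrary interaction** — A square pulse fails at the dimer self-trapping threshold $U=4J_m$. Shaped pulses remove this limit, at a speed that does not decrease with $U$.

**Theorem 2.** *Fix $J_m>0$, $U>0$ and $\eta>0$. Let $\Omega>0$ lie in one of the following ranges:*

- *(a) $\Omega<4J_m/3$, for complex waveforms;*
- *(b) $\Omega\le0.65J_m$, for real waveforms;*
- *(c) $\Omega<2\pi J_m/[3K(U/4J_m)]$ with $U<4J_m$, for nonnegative waveforms.*

*Then there is a sequential waveform of that type, with $\sup|\mathcal J_0|<J_m$, whose window contains $U$ and has $U_*>(1-\eta)U$.*

By Theorem 1, an open set of even waveforms around $\mathcal J_0$ then pumps more than a fraction $1-\eta$ of the atoms forever. This set contains cosine polynomials bounded by $J_m$, namely the high-order Fejér means of $\mathcal J_0$. Case (b) uses the same controls as the pump of Ref. [6]: real couplings and no detuning.

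For large $U/J_m$ this transport has no adiabatic counterpart. The single-site soliton then continues uniquely from zero coupling to all couplings bounded by $J_m$ [18], so the instantaneous soliton returns to its site after a cycle. The frequency in (a) is also within a factor $\pi$ of the limit for any protocol. Indeed, the velocity operator has norm at most $2J_m$, which requires $\Omega\le4\pi J_m/3$.

**Interaction-induced plateau** — The plateau requires interactions, in two senses.

**Theorem 3.** *(i) Let $\mathcal J_0$ be sequential, with $R>0$ on $[0,U_1]$. For small $\varepsilon$, every $U\le U_1$ and every initial state with $\|\phi(0)\|_a<\infty$, the population within a fixed distance of site $m$ at time $m\tau$ decays exponentially in $m$.*

*(ii) Let $U=0$ and let $\mathcal J$ be any waveform. Outside a set of frequencies with no accumulation point in $(0,\infty)$, this population tends to zero for every initial state.*

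By (W3), part (i) covers weak interactions for every drive in Theorem 1, after reducing $\varepsilon_0$ if necessary. For the two square-pulse examples it applies to any $U_1<U_*$, so $U_*$ is the pumping threshold in the limit $\varepsilon\to0$. Part (ii) shows that no waveform gives the linear lattice an interval of frequencies with permanent quantized transport.

**Conclusion** — We have shown that fast soliton pumping in a lossless lattice can be exact, permanent and insensitive to small symmetric changes of the drive, at any interaction strength. The results concern the mean-field equation on an infinite chain. We have not estimated $\varepsilon_0$, so we do not decide whether the purely sinusoidal drive of Ref. [6] lies on a plateau. Disorder and perturbations that break Eq. (2) are not covered. The predicted signature is a retained population that saturates at $U_{\mathcal J}/U$, so that the atom number of the pumped soliton becomes independent of the number loaded.

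## Methods

Below, $C$ denotes constants independent of $\varepsilon$, of the step number and of $U\in I$. The power is conserved, so $\sup_n|\psi_n|$ stays bounded. The hopping operator $H(t)$ is bounded on every exponentially weighted space, with a norm that is integrable in time. Gronwall's inequality therefore gives global solutions in these spaces, with continuous dependence on the initial state and on $\mathcal J\in L^1$. A superscript 0 refers to the sequential drive.

### Dimer estimates

Since $j(\tau-t)=j(t)$, the map $(\zeta,Z)(t)\mapsto(\zeta,-Z)(\tau-t)$ preserves Eq. (3). Compare the solution starting at $Z=1$ with its image. Their squared distance is $4Z(\tau/2,g)^2$ at $t=\tau/2$ and $4R(g)$ at $t=\tau$. The flow is Lipschitz in both time directions, so

$$
C^{-1}Z(\tau/2,g)^2\le R(g)\le C\,Z(\tau/2,g)^2 .\tag{9}
$$

Here $C$ depends only on upper bounds for $g$, $\tau$ and $\int|j|\,dt$. Analyticity and (W1) now give Eq. (4).

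Let $(x',y')$ be the dimer amplitudes after one step. Suppose $R>0$ on $[0,g_1]$. We claim that there is $\rho\in[e^{-a},1)$ such that, whenever $g=|x|^2+|y|^2\le g_1$,

$$
|y'|^2+e^{-2a}|x'|^2\le\rho^2\big(|x|^2+e^{2a}|y|^2\big).\tag{10}
$$

The left side equals $g-(1-e^{-2a})|x'|^2$. The bracket on the right equals $g+(e^{2a}-1)|y|^2$. Their ratio can reach 1 only if $y=x'=0$, which means $R(g)=0$. Writing $(x,y)$ as $\sqrt g$ times a unit vector makes the ratio continuous on the compact set $[0,g_1]\times S^3$, with $g=0$ giving the linear dimer. This proves Eq. (10).

The map $\Phi^0$ sends each idle site $3l+2$ to $3l+1$. It places the outputs $y'$ and $x'$ of the dimer $(3l,3l+1)$ on the sites $3l$ and $3l-1$. By Eq. (10), it therefore contracts $\|\cdot\|_a$ by the factor $\rho$ on every idle site and on every dimer of power at most $g_1$. It maps the sites $n\ge2$ onto $n\ge1$, and the sites $n\le-1$ onto $n\le-2$.

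### Existence of the pumped soliton

We prove Theorem 1(i) in the space with norm $\|q\|_X^2=\sum_ne^{4a|n|}|q_n|^2$. The flow on this space depends smoothly on the initial state and on $\mathcal J$.

Take $q_{-n}=q_n^*$, let $Q(t)$ be the solution with $Q(0)=q$, and put $h=Q(\tau/2)$. We solve

$$
F_n:=h_{1-n}-e^{i\mu}h_n^*=0,\qquad n\ge1,\tag{11}
$$

for the real numbers $q_0,\mu$ and the complex sequence $(q_n)_{n\ge1}$.

By Eq. (2), both $Q_{-n}^*(-t)$ and $e^{i\mu}Q_{1-n}^*(\tau-t)$ are solutions. The first equals $Q_n(t)$ at $t=0$. If Eq. (11) holds, the second equals $Q_n(t)$ at $t=\tau/2$. Uniqueness then gives $Q_{n+1}(t+\tau)=e^{i\mu}Q_n(t)$, that is, $\Phi q=e^{i\mu}q$.

For the sequential drive, $q^0=\sqrt{U_*}\,e_0$ solves Eq. (11) with a suitable $\mu^0$, because (W1) gives $|h_0|=|h_1|$. We show that the derivative of $F$ at this solution is invertible. Let $\xi=(\xi_n)_{n\ge1}$ be the variation of $(q_n)_{n\ge1}$, and write $dF_n$ for the variation of $F_n$.

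The equations with $n\ge2$ involve only empty sites, so their linearization contains only $\xi$. Let $V$ and $W$ be the linear dimer propagators to times $\tau/2$ and $\tau$. Time reversal gives $\sigma_xV=V^*\sigma_xW$, where $\sigma_x$ swaps the two components and $*$ denotes entrywise conjugation. It follows that

$$
\begin{aligned}
dF_{3l+2}^*&=\xi_{3l+1}-e^{-i\mu^0}\xi_{3l+2},&&l\ge0,\\
(V^*)^{-1}\begin{pmatrix}dF_{3l+1}^*\\dF_{3l}^*\end{pmatrix}
&=\begin{pmatrix}\xi_{3l}\\\xi_{3l-1}\end{pmatrix}-e^{-i\mu^0}\sigma_xW\begin{pmatrix}\xi_{3l}\\\xi_{3l+1}\end{pmatrix},&&l\ge1.
\end{aligned}
$$

The right sides are the components of $(1-e^{-i\mu^0}\mathcal L)\xi$, where $\mathcal L$ is the linear sequential step on $n\ge1$. Since $R(0)>0$, Eq. (10) with $2a$ in place of $a$ shows that $\|\mathcal L\|<1$. This block is therefore invertible.

For $n=1$ and $\xi=0$, we have

$$
\mathrm{Re}\,(dF_1/h_0)=d\ln|h_0/h_1|=2\sqrt{U_*}\,\partial_gZ(\tau/2,U_*)\,dq_0 ,
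$$

while $d\mu$ contributes $-i\,d\mu$ to $dF_1/h_0$. By (W1), this real $2\times2$ block is invertible too.

The full derivative is block triangular, so the implicit function theorem applies. It yields a solution with

$$
|\mu-\mu^0|+\sup_{0\le t\le\tau}\|Q(t)-Q^0(t)\|_X\le C\varepsilon .\tag{12}
$$

This proves Theorem 1(i).

### Convergence to the soliton

We now prove Theorem 1(ii).

*Coordinates.* For a state of power $U\in I$, write $\psi=e^{i\theta}(q+w)$ with $\theta=\arg\langle q,\psi\rangle$. Then $\langle q,w\rangle$ is real. Define the excess power in the soliton mode by

$$
\delta=\frac{|\langle q,\psi\rangle|^2}{\|q\|^2}-\|q\|^2=2\,\mathrm{Re}\langle q,w\rangle+\frac{|\langle q,w\rangle|^2}{\|q\|^2}.\tag{13}
$$

Let $u$ and $v$ be the $\|\cdot\|_a$ norms of $w$ on $n\ge1$ and on $n\le-1$.

Since $\langle q,w\rangle\ge-\|q\|^2$, Eq. (13) gives $|\langle q,w\rangle|\le|\delta|$. By Eq. (12), $\langle q,w\rangle=\sqrt{U_*}\,w_0+O(\varepsilon\|w\|_a)$. Hence, for small $\varepsilon$,

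$$
|w_0|\le C|\delta|+C\varepsilon\|w\|_a,\qquad\|w\|_a\le C(u+v+|\delta|).\tag{14}
$$

We work in the region $\|w\|_a\le r$, with $r$ small and fixed. Conservation of power gives $\sum_{n\ne0}|w_n|^2\le U-U_*+O(r+\varepsilon)$. For small $r$ and $\varepsilon$, this is below $U_+-U_*$. By (W3), Eq. (10) then applies to every dimer of $q^0+w$ except the central one.

*Comparison with the sequential drive.* Let $Q+z$ be the solution starting from $q+w$. Let $Q^0+z^0$ be the solution for the sequential drive starting from $q^0+w$. With $f(\psi)_n=|\psi_n|^2\psi_n$,

$$
i\dot z=Hz-[f(Q+z)-f(Q)],\qquad z(0)=w,
$$

and similarly for $z^0$. Every term on the right contains a factor of $z$ or $z^*$. The nonlinear terms of the two equations therefore differ at site $n$ by at most $C|z_n-z_n^0|+C\varepsilon|z_n^0|$. Also $\int_0^\tau\|H-H^0\|\,dt\le C\varepsilon$. Gronwall's inequality gives, for $0\le t\le\tau$,

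$$
\|z\|_a+\|z^0\|_a\le C\|w\|_a,\qquad\|z-z^0\|_a\le C\varepsilon\|w\|_a .\tag{15}
$$

Put $Nw=e^{-i\mu}\Phi(q+w)-q$, and define $N^0w$ in the same way. Then $\|Nw-N^0w\|_a\le C\varepsilon\|w\|_a$.

The deviation after one step is $w'=e^{-i\chi}(q+Nw)-q$, where $\chi=\arg\langle q,q+Nw\rangle=O(\|w\|_a)$. Away from site 0, $q$ is $O(\varepsilon)$. There $w'$ agrees with $e^{-i\chi}N^0w$ up to an error $O(\varepsilon\|w\|_a)$.

The central dimer has inputs $x=\sqrt{U_*}+w_0$ and $y=w_1$. It emits $|x'|\le C(|w_0|+|w_1|)$ onto site $-1$, because $x'=0$ when $w=0$. Equations (10) and (14) now give

$$
u'\le\rho u+C\varepsilon\|w\|_a,\qquad v'\le\rho v+C(u+|\delta|)+C\varepsilon\|w\|_a .\tag{16}
$$

*Change of the excess power.* Here we need an error of second order in $w$. The hopping terms cancel in the time derivative of $\langle Q,Q+z\rangle$, which leaves

$$
\frac{d}{dt}\mathrm{Re}\langle Q,z\rangle=-\sum_n\big[2\,\mathrm{Re}(Q_n^*z_n)+|z_n|^2\big]\,\mathrm{Im}(Q_n^*z_n).\tag{17}
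$$

Every term contains a factor $Q_n$ and at least two factors of $z_n$. Moreover, $|Q_n|\le Ce^{2an}$, $|Q_n-Q_n^0|\le C\varepsilon e^{2an}$, and $z$ and $z^0$ are uniformly bounded. By Eq. (15), the right side of Eq. (17) differs from its sequential counterpart by $O(\varepsilon\|w\|_a^2)$.

By Eq. (13),

$$
\delta'-\delta=2\Big[\mathrm{Re}\langle Q,z\rangle\Big]_0^\tau+\frac{|\langle q,Nw\rangle|^2-|\langle q,w\rangle|^2}{\|q\|^2}.
$$

The last term also differs from its sequential counterpart by $O(\varepsilon\|w\|_a^2)$. For the sequential drive, the whole expression equals $|y'|^2-|x|^2=|y|^2-|x'|^2$ exactly.

Now $|y|\le u$ and $|x'|^2=|x|^2R(|x|^2)+O(u\|w\|_a)$. In addition, $|x|^2=U_*+\delta+O(\varepsilon\|w\|_a)$. With $\Gamma=\gamma U_*$, Eq. (4) yields

$$
|\delta'-\delta+\Gamma\delta^2|\le C\big(u+\varepsilon\|w\|_a+\|w\|_a^2\big)\|w\|_a .\tag{18}
$$

*An invariant set.* Fix one constant $C$ valid in Eqs. (14), (16) and (18). Consider the states with

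$$
0<\delta<\bar\delta,\qquad u<\kappa_1\delta,\qquad v<\kappa_2\delta .\tag{19}
$$

Set $\rho_1=(1+\rho)/2$ and choose the constants in the following order.

1. Take $\kappa_2=6C/(1-\rho)$ and $B=C(2+\kappa_2)$. For $\kappa_1\le1$, Eq. (14) gives $\|w\|_a\le B\delta$.
2. Take $\kappa_1\le1$ with $CB\kappa_1\le\Gamma/4$.
3. Take $\bar\delta$ with $B\bar\delta\le r$, $CB^3\bar\delta\le\Gamma/8$ and $3\Gamma\bar\delta\le1-\rho$.
4. Take $\varepsilon$ with $CB^2\varepsilon\le\Gamma/8$, $B\varepsilon\le1$ and $CB\varepsilon\le(1-\rho)\kappa_1/2$.

Equation (18) then gives

$$
\rho_1\delta\le\delta-\tfrac32\Gamma\delta^2\le\delta'\le\delta-\tfrac12\Gamma\delta^2 .
$$

Equation (16) gives $u'<\rho_1\kappa_1\delta\le\kappa_1\delta'$ and $v'<(\rho\kappa_2+3C)\delta=\rho_1\kappa_2\delta\le\kappa_2\delta'$. The set (19) is therefore invariant. Inside it,

$$
\Gamma/2\le1/\delta'-1/\delta\le3\Gamma .
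$$

Thus $\delta_m$ is of exact order $1/m$, and $\|w_m\|_a\le B\delta_m$ gives Eq. (5).

*Entry into the invariant set.* First take $\varepsilon=0$ and $\psi(0)=\sqrt U e_0$. Then $u_m=0$ and $\delta_m=g_m-U_*$, where $g_{m+1}=g_m[1-R(g_m)]$. By (W2), $\delta_m$ decreases to zero through positive values. By Eq. (4), $\delta_{m+1}/\delta_m\to1$.

The emitted power never exceeds $U-U_*$, so Eq. (10) gives $v_{m+1}\le\rho v_m+o(1)$. Hence $v_m\to0$. Equation (16) then applies for large $m$ and gives

$$
\limsup_m v_m/\delta_m\le C/(1-\rho)<\kappa_2 .
$$

The strict inequalities (19) therefore hold at some finite step. By continuity, they hold at that step for all nearby waveforms, interactions and initial states. Compactness of $I$ provides a common $\varepsilon_0$. This completes the proof of Theorem 1.

To obtain Eq. (7), write $\delta\mathcal D=U^{-1}\int\langle\psi,\mathcal V\psi\rangle\,dt$, where $\mathcal V=i[H,\hat n]$ has norm at most $2J_m$. In each step, the soliton contributes exactly $U_{\mathcal J}$ to the integral. The cross terms with $z$ tend to zero by Eq. (5). The remaining term is at most $2J_m\tau\sup_t\|z\|^2$ in modulus, and $\|z\|^2\to U-U_{\mathcal J}$. Averaging over steps gives Eq. (7).

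### Square pulses and their smooth versions

Let $j=J_m$ and $J_m\tau=K_*:=K(k_*)$, with $K_*<3\pi/2$. Then $Z(\tau/2,g)=\mathrm{cn}(K_*,k)$. Since $K$ increases strictly from $\pi/2$, the only zero for $0\le k<1$ is $k_*$. It is simple because $dK/dk>0$ there. This gives (W1). By Eq. (9), it also gives $R>0$ at all other $g\in[0,4J_m)$.

For $k>k_*$, put $\Delta=K(k)-K_*$ and assume $\Delta<\pi/2$. The Jacobi amplitude satisfies $0\le\mathrm{am}(s)\le s$ for $s\ge0$, so

$$
R=\tfrac12[1-\mathrm{cn}(2\Delta,k)]\le\sin^2\Delta .
$$

Condition (W2) therefore holds if $k\cos^2\Delta>k_*$. Because $K$ is convex, the logarithm of the left side is concave in $k$. It equals $\ln k_*$ at $k_*$, so it suffices to check the upper end of the window.

We have $K(0.9)\approx2.281$, $K(0.55)\approx1.715$ and $K(0.7425)\approx1.900$. At $k=0.9$, the left side is about $0.64>0.55$ in the first example and $0.78>0.7425$ in the second. In both cases $U_+-U_*<U_*$, so (W3) holds. The frequencies are $\Omega=2\pi J_m/(3K_*)$.

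For three positive couplings $J_A,J_B,J_C$, the instantaneous bands at Bloch phase $\beta$ solve

$$
E^3-(J_A^2+J_B^2+J_C^2)E-2J_AJ_BJ_C\cos\beta=0 .
$$

By the inequality of arithmetic and geometric means, a double root requires $J_A=J_B=J_C$. Differentiating Eq. (8) shows that $\mathcal J_L$ decreases strictly on $(0,\pi)$. Being even, it takes each value at most twice per period, so the three couplings never all coincide. The same is true of every convex combination of $\mathcal J_L$ and $\mathcal J_1$. The gaps thus stay open along this interpolation, and the Chern numbers are unchanged.

### Construction of fast pulses

We prove Theorem 2. Take $J<J_m$ close to $J_m$. We first construct an analytic half-pulse with $|j|\le J$ such that

$$
Z(t_0,U)=0,\qquad\partial_tZ(t_0,U)\ne0,\qquad2t_0<\tau .\tag{20}
$$

For case (c), take $j=J$ and $t_0=K(U/4J)/(2J)$.

For case (a), we cancel the nonlinear phase with a chirp, a standard device in nonlinear two-level control [19]. The pulse $j=J\exp[iU\sin(2Jt)/(2J)]$ gives $Z=\cos2Jt$ and $\zeta=-i(j^*/J)\sin2Jt$ in Eq. (3). Thus $t_0=\pi/(4J)$, and $2t_0<\tau$ is equivalent to $\Omega<4J/3$.

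For case (b), put $G=U/J$. If $G\le3.8$, the square pulse has $Jt_0\le K(0.95)/2<1.3$.

If $G>3.8$, introduce a variable $\sigma$ by $\dot\sigma=UZ$ and $\sigma(0)=0$, and set $j=J\cos(\sigma-\alpha)$. Together with Eq. (3), this defines an analytic pulse $j(t)$. While $Z>0$, the equation for $\zeta$ is linear in the variable $\sigma$:

$$
\frac{d\zeta}{d\sigma}=-i\zeta-\frac{2i}{G}\cos(\sigma-\alpha).
$$

Its solution satisfies

$$
G|\zeta|=|\sigma-c+ce^{2i\sigma}|\le|\sigma-c|+\tfrac12,\qquad c=\frac{e^{-2i\alpha}}{2i}.\tag{21}
$$

Let $r_1=G-\frac12$, and let $\sigma_1>0$ solve $|\sigma_1-c|=r_1$. Then $|\zeta|<1$ for $0\le\sigma<\sigma_1$.

As $c$ goes once around its circle, $\arg c+2\sigma_1-\arg(\sigma_1-c)$ changes by $2\pi$. We can therefore choose $\alpha$ so that Eq. (21) is an equality at $\sigma_1$. There $|\zeta|=1$, and $|\zeta|$ has the same positive slope as the upper bound that it touches. Since $\dot Z=-U|\zeta|\,d|\zeta|/d\sigma$, the crossing of $Z=0$ is transversal.

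To bound the crossing time, put $\nu=1/(2r_1)$, $p=\sigma-\mathrm{Re}\,c$ and $p_1=\sigma_1-\mathrm{Re}\,c$. For $s=|\sigma-c|\le r_1$,

$$
G^2-(s+\tfrac12)^2=(r_1-s)(r_1+s+1)\ge(1+\nu)(p_1^2-p^2).
$$

Also $|\mathrm{Re}\,c|/p_1\le\nu$. Therefore

$$
Jt_0=\int_0^{\sigma_1}\frac{d\sigma}{G\sqrt{1-|\zeta|^2}}\le\frac{\pi/2+\arcsin\nu}{\sqrt{1+\nu}}<1.606 .
$$

The last step uses $\nu<1/6.6$ and the fact that the bound increases with $\nu$. Since $\pi/(3\times1.606)>0.652$, Eq. (20) holds for $\Omega\le0.65J_m$ when $J$ is close enough to $J_m$.

*From a half-pulse to a window.* By Eq. (20), the crossing time $t(g)$ is analytic near $g=U$. We claim that it is not constant. Otherwise analyticity would give $Z(t_0,g)=0$ for all $g\ge0$. But the energy $E=\mathrm{Re}(j\zeta)+g(1-Z^2)/4$ obeys $E(0)=0$ and $\dot E=\mathrm{Re}(\zeta\,dj/dt)$. This forces $1-Z^2=O(1/g)$ for large $g$, a contradiction.

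The function $Z(t,0)$ is analytic and equals 1 at $t=0$, so its zeros are isolated. Hence there are values $\tilde g$ arbitrarily close to $U$ with $t'(\tilde g)\ne0$ and $Z(t(\tilde g),0)\ne0$. Replace $j(t)$ by $\lambda j(\lambda t)$, with $\lambda=U/\tilde g$. This moves $\tilde g$ to $U$ and preserves the strict bounds on amplitude and duration. We may thus assume, in addition to Eq. (20),

$$
\partial_gZ(t_0,U)\ne0,\qquad Z(t_0,0)\ne0 .\tag{22}
$$

For $U_*$ slightly below $U$, cut the pulse at $t(U_*)$ and append its mirror image. Pad both ends equally with zeros to reach the duration $\tau$. The padding does not move the initial Bloch vector, so the midpoint imbalance is $Z(t(U_*),g)$.

By Eq. (22), there is $d>0$ such that the following holds for every $U_*\in(U-d,U)$. The midpoint imbalance has a simple zero at $U_*$, and it has no zero in $(U_*,U_*+2d]$ or in $[0,2d]$. Equation (9) gives $R(g)\le C(g-U_*)^2$ with a uniform constant. After reducing $d$, conditions (W1)–(W3) hold with $U_+=U_*+2d>U$. Choosing $U_*>(1-\eta)U$ completes the proof.

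### Absence of pumping at weak and zero interaction

For Theorem 3(i), Eq. (10) applies to every dimer. The comparison (15), with $Q=0$, gives $\|\Phi\psi\|_a\le(\rho+C\varepsilon)\|\psi\|_a$. The same estimate holds for the linear equation. For small $\varepsilon$ the factor is below 1, which proves the claim.

For Theorem 3(ii), $\Phi$ is linear and commutes with translation by three sites. It decomposes into unitary $3\times3$ matrices $\Phi(\beta)$. These are analytic in the Bloch phase $\beta$ and entire functions of $1/\Omega$.

At $1/\Omega=0$, $\Phi$ is the one-site shift, whose eigenvalues are the cube roots of $e^{i\beta}$. The resultant of the characteristic polynomials of $\Phi(0)$ and $\Phi(\pi)$ is therefore an entire function of $1/\Omega$ that is nonzero at the origin. Its zeros have no finite accumulation point.

Away from these zeros, $\Phi(0)$ and $\Phi(\pi)$ share no eigenvalue, so none of the analytic eigenvalue branches of $\Phi(\beta)$ is constant. The spectrum of $\Phi$ is then absolutely continuous. The Riemann–Lebesgue lemma gives $(\Phi^m\phi)_n\to0$ for every site $n$ and every state $\phi$, which proves the claim.
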